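\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Additional notation}
\newtheorem*{outline}{Outline of the proof}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ua}{\boldsymbol{\alpha}}
\newcommand{\ub}{\boldsymbol{\beta}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Small heights in Galois extensions]
{Small heights in Galois extensions and Lehmer's problem in large dimension}
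\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G50; Secondary 11J81, 11R06}
\keywords{heights, conjugate algebraic numbers, Lehmer's problem,
Hilbert functions}

\begin{abstract}
We show that a non-zero algebraic number which generates a Galois
extension of $\bQ$ of large degree $d$ either is a root of unity or has
logarithmic height at least $\exp(-c\sqrt{\log d}\,\log\log d)$. The
previous estimate had $(\log d)^{3/4}$ in place of the square root.
Smyth's question, whether a constant lower bound holds, remains open.
Our result comes from a new proof of the theorem of Amoroso and David
on Lehmer's problem in dimension $n$. It lowers the exponent of the
logarithmic factor from the value $n(n+1)^2$ of Amoroso and Viada to
$O(n\log n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The search for lower bounds for the height of an algebraic number goes
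back to a question of D.~H.~Lehmer \cite{Le} from 1933. Let $\alpha$ be
a non-zero algebraic number of degree $d$ which is not a root of unity,
and let $h(\alpha)$ be its absolute logarithmic Weil height. One expects
that $h(\alpha)\gg 1/d$, and E.~Dobrowolski \cite{Do} proved this in
1979 up to a factor $(\log d/\log\log d)^3$.

Much more is true when $\bQ(\alpha)$ contains all conjugates of
$\alpha$. If this field is abelian, F.~Amoroso and R.~Dvornicich
\cite{ADv} showed that $h(\alpha)\ge(\log 5)/12$. C.~Smyth asked whether
a positive absolute lower bound holds as soon as $\bQ(\alpha)$ is Galois
over $\bQ$. In response, Amoroso and D.~Masser \cite{AM} proved that
$h(\alpha)\ge c(\epsilon)d^{-\epsilon}$ for each $\epsilon>0$. Their
argument was made explicit by J.~Jenvrin \cite{Je}, with a bound of the
shape
\[
 h(\alpha)\ge\exp\big(-c(\log d)^{3/4}\log\log d\big).
\]

These two results rest on the extension of Dobrowolski's theorem to
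points $(\alpha_1,\dots,\alpha_n)$ with multiplicatively independent
coordinates, due to Amoroso and S.~David \cite{AD}. If $\omega$ is the
least degree of a hypersurface defined over $\bQ$ through such a point,
then its height is at least $c(n)\omega^{-1}(\log 3\omega)^{-\kappa(n)}$.
In the application $n$ grows with $d$, so that the dependence on $n$
governs the outcome. The exponent $\kappa(n)$ of \cite{AD} grows faster
than $n!$. Amoroso and E.~Viada \cite{AV} reduced it to $n(n+1)^2$, and
this cubic growth accounts for the exponent $3/4$ above.

We prove here that one can take $\kappa(n)=O(n\log 2n)$, with a constant
$c(n)$ of matching quality. For generators of Galois extensions, this
replaces $3/4$ by $1/2$. We do not settle Smyth's question. The new
arithmetic ingredient is that Dobrowolski's congruence can also be used
backwards, from the $p$-th power of a point to the point itself. The gain
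at a single prime is then very small, but the gains at different primes
add up. As a result, raising a point of small height to the power $p$ can
neither increase much nor, for most $p$, decrease much its Hilbert
function.

\section{Main results and notation}
\label{results}

We fix an algebraic closure $\Qbar$ of $\bQ$. For each place $v$ of a
number field $K$, we take the absolute value $|\ |_v$ which extends the
usual real or $p$-adic one on $\bQ$. For $\ua=(\alpha_1,\dots,\alpha_n)$
in $K^n$, we put
\[
 \|\ua\|_v=\max\{1,|\alpha_1|_v,\dots,|\alpha_n|_v\}
 \et
 h(\ua)=\sum_v\frac{[K_v:\bQ_v]}{[K:\bQ]}\log\|\ua\|_v .
\]
The {\em obstruction index} $\omega(\ua)$ is the least total degree of a
non-zero polynomial of $\bQ[\ux]=\bQ[x_1,\dots,x_n]$ which vanishes at
$\ua$. Counting monomials gives
\begin{equation}
 \label{results:omega}
 \omega(\ua)\le n[\bQ(\ua):\bQ]^{1/n}.
\end{equation}
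The constants $c_1,c_2,c_3$ below are positive and absolute, as are those
implied by the symbols $\ll$ and $\gg$.

\begin{theorem}
 \label{results:thm1}
Let $\alpha$ be a non-zero algebraic number, not a root of unity, such
that $\bQ(\alpha)$ is a Galois extension of $\bQ$ of degree $d$. Then
\[
 h(\alpha)\ge\exp\big(-c_1\sqrt{\log 3d}\,\log\log 3d\big).
\]
\end{theorem}

This will follow from our estimate for Lehmer's problem in dimension $n$.

\begin{theorem}
 \label{results:thm2}
Let $\ua\in(\Qbar^\times)^n$ be a point with multiplicatively independent
coordinates, and let $\omega=\omega(\ua)$. Then
\[
 h(\ua)\ge\omega^{-1}(2n\log 3\omega)^{-c_2n\log 2n}.
\]
\end{theorem}

The factor $\omega^{-1}$ cannot be improved, as one sees by taking $m$-th
roots of $n$ fixed primes. We have not tried to make $c_2$ small, and the
explicit estimate of \cite{AV} remains preferable for small $n$.

\begin{corollary}
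 \label{results:cor}
Let $\alpha_1,\dots,\alpha_n$ be multiplicatively independent elements of
a number field of degree $d$. Then
\[
 h(\alpha_1)\cdots h(\alpha_n)\ge d^{-1}(2n\log 3d)^{-c_3n^2\log 2n}.
\]
\end{corollary}

The corresponding lower bound of \cite{AV} is
$d^{-1}(1050n^5\log 3d)^{-n^2(n+1)^2}$.

\begin{outline}
Suppose that $\ua$ has very small height. For a subtorus $A$ of
$\bG_m^n$, let $Y$ be the union of the conjugates of the coset $\ua A$.
The equations of $Y$ of degree at most $D$ cut out, near $Y$, a variety
of some dimension $s_Y(D)$. In \S\ref{hilbert}, we show that this
dimension is, up to a controlled error, the logarithmic derivative of the
Hilbert function of $Y$. Section \ref{images} recalls how degrees change
under the map $[p]$ which raises the coordinates to the power $p$. In
\S\ref{mainprop}, we reduce our results to a single proposition.

The congruences of \S\ref{cong} allow us to show in \S\ref{ranks} that
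$Y$ and $[p]Y$ have comparable Hilbert functions for many primes $p$.
This forces $s_{[p]Y}(D)=s_Y(pD)$ for some $D$ of moderate size. We then
obtain a variety containing $Y$ whose degree grows little under $[p]$,
and which must therefore have a large stabilizer. Replacing $A$ by the
identity component of this stabilizer halves our bound for
$s_Y(D)-\dim A$. After about $\log_2n$ such steps, $Y$ is itself a
component of the set defined by its equations of small degree. The
varieties $[p]Y$ then impose too many independent conditions on
polynomials. These last two arguments are carried out in \S\ref{proof}.
\end{outline}

\begin{notation}
(i) By a {\em variety} we mean a closed subvariety $V$ of $\bG_m^n$ which
is defined and irreducible over $\bQ$. Its degree is that of its closure
in $\bP^n$. For a real number $D\ge0$, we denote by $H_V(D)$ the
dimension of the space of restrictions to $V$ of the polynomials of
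$\bQ[\ux]$ of degree at most $D$.

(ii) We denote by $S_D$ the set of points of $\bZ^n$ whose coordinates
are non-negative with sum at most $D$. For finite sets $S\subset\bZ^n$
and $E\subset(\Qbar^\times)^n$, we denote by $\rho(E,S)$ the dimension
over $\bQ$ of the span of the vectors $(\ub^\um)_{\ub\in E}$ with
$\um\in S$. It does not change when $S$ is translated. When
$E=\{\ub\}$, we write $\rho(\ub,S)$.

(iii) A subtorus $A$ of $\bG_m^n$ is connected by definition, and it is
defined over $\bQ$. We denote by $\Lambda_A$ the lattice of all
$\um\in\bZ^n$ such that $\ux^\um=1$ on $A$, and by $Y(\ub,A)$ the union
of the conjugates of $\ub A$. This is a variety of dimension $\dim A$.
By linear independence of the characters of $A$, a polynomial of
$\bQ[\ux]$ vanishes on $Y(\ub,A)$ if and only if, for each class $C$
modulo $\Lambda_A$, the sum of its terms with exponents in $C$ vanishes
at $\ub$. Thus
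\begin{equ}
\end{equ}
\end{notation}
\vspace{-2\baselineskip}
\begin{equation}
 \label{results:classes}
 H_{Y(\ub,A)}(D)=\sum_{C\in\bZ^n/\Lambda_A}\rho(\ub,S_D\cap C).
\end{equation}

\section{Hilbert functions}
\label{hilbert}

The estimates of this section are geometric. The upper bound in the first
lemma is due to M.~Chardin \cite{Ch}. Results close to the second lemma
appear in the work of Chardin and P.~Philippon \cite{CP} and of
M.~N.~Walsh \cite{Wa}. We include proofs because we need to control the
dependence on $n$.

\begin{lemma}
 \label{hilbert:lemma1}
Let $V$ be a variety of dimension $s$. For integers $0\le D_1\le D_2$, we
have
\[
 H_V(D_1)\le\deg(V)\binom{D_1+s}{s}
 \et
 H_V(D_2)\ge H_V(D_1)\prod_{i=1}^s\frac{D_2-D_1+i}{D_1+i}.
\]
In particular, $H_V(D)\le\deg(V)(2D)^s$ for each real $D\ge1$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear, so assume $s\ge1$ and put $\delta=\deg(V)$.
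Choose polynomials $u_1,\dots,u_s\in\bQ[\ux]$ of degree one such that
$(1:u_1:\dots:u_s)$ is a linear projection to $\bP^s$ whose center misses
the closure of $V$. On this closure, it is finite of degree $\delta$.
After adding constants to the $u_i$, we may assume that it is \'etale
above $\uu=0$. Let $W\subset\bQ(V)$ be the space of restrictions of
polynomials of degree at most $D_1$, and let $k\le\delta$ be the
dimension of its span over $\bQ(\uu)$. Multiplying $k$ elements of $W$,
independent over $\bQ(\uu)$, by monomials in $\uu$, we get
\[
 H_V(D_2)\ge k\binom{D_2-D_1+s}{s}.
\]
So, it suffices to prove that $\dim_\bQ W\le k\binom{D_1+s}{s}$.

Expansion at the $\delta$ points above $\uu=0$ embeds $W\otimes\Qbar$ in
$\Qbar[[\uu]]^\delta$. A non-zero element $f$ of $W\otimes\Qbar$ is
non-zero on some geometric component of $V$, say of degree $\delta_0$.
Its norm from that component to $\Qbar(\uu)$ is a non-zero polynomial of
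degree at most $\delta_0D_1$, and is the product of $\delta_0$ of the
expansions of $f$. Hence the vector attached to $f$ has order at most
$D_1$. Call its homogeneous part of lowest degree the initial vector of
$f$.

Any $k+1$ elements of $W\otimes\Qbar$ are linearly dependent over
$\Qbar(\uu)$. Taking the terms of lowest degree in the minors of order
$k+1$, we see that the same holds for their initial vectors. So, the
projection on some set of at most $k$ coordinates is injective on the
$\Qbar(\uu)$-span of all initial vectors. Those of degree $j$ thus span
over $\Qbar$ a space of dimension at most $k\binom{j+s-1}{s-1}$. We
conclude by summing over $j=0,\dots,D_1$.
\end{proof}

Let $Y$ be a variety. For a real number $D\ge0$, let $Z_Y(D)$ be the set
of common zeros in $\bG_m^n$ of the polynomials of $\bQ[\ux]$ of degree
at most $D$ which vanish on $Y$. Let $s_Y(D)$ be the largest dimension of
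a variety $V$ with $Y\subseteq V\subseteq Z_Y(D)$. We say that such a
variety is a {\em $D$-envelope} of $Y$ if its dimension is $s_Y(D)$. It
is then a component of $Z_Y(D)$ over $\bQ$, and we have $H_V(t)=H_Y(t)$
for $t\le D$. The function $s_Y$ is non-increasing and bounded below by
$\dim Y$. For $D\ge1$, we put
\[
 \Omega_Y(D)=\exp\Big(\int_1^D s_Y(t)\frac{dt}{t}\Big).
\]

\begin{lemma}
 \label{hilbert:lemma2}
Let $L\ge n$ be an integer, let $D$ be a real number with
$1\le D\le e^L$, and let $V$ be a $D$-envelope of a variety $Y$. Then
\[
 2^{-n}H_Y(D)\le\deg(V)D^{\dim V}\le\Omega_Y(D)\le(128L^3)^nH_Y(D).
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{hilbert:lemma1}. For the
second one, put $r=n-\dim V$ and, for $i=1,\dots,r$, let $\delta_i$ be
the least integer with $s_Y(\delta_i)\le n-i$. Then
$\Omega_Y(D)=\delta_1\cdots\delta_rD^{\dim V}$. We choose recursively
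polynomials $f_i\in\bQ[\ux]$ of degree at most $\delta_i$, vanishing on
$Y$, such that each component over $\bQ$ of $f_1=\dots=f_i=0$ which
contains $Y$ has dimension $n-i$. This is possible because none of the
finitely many such components obtained at step $i-1$ is contained in
$Z_Y(\delta_i)$, and because $\bQ$ is infinite. Then $V$ is a component
of $f_1=\dots=f_r=0$, and B\'ezout's inequality gives
$\deg(V)\le\delta_1\cdots\delta_r$.

For the third inequality, put $R=4L$ and let $J$ be the integer with
$R^J\le D<R^{J+1}$. We have $J\le L$. For $3\le j\le J$, we apply Lemma
\ref{hilbert:lemma1} to an $R^j$-envelope of $Y$, with $D_1=R^{j-1}$ and
$D_2=R^j$. Since $D_1\ge Rn$, each factor in the product is at least
$(R-1)/(1+1/R)\ge R-2$, and so
\[
 H_Y(R^j)\ge(R-2)^{s_Y(R^j)}H_Y(R^{j-1}).
\]
Put $\Sigma=\sum_{3\le j\le J}s_Y(R^j)$. As $(1-2/R)^J\ge1/2$, we get
$H_Y(D)\ge2^{-n}R^\Sigma$. On the other hand,
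$\Omega_Y(D)\le R^{3n+\Sigma}$ because $s_Y$ is non-increasing.
\end{proof}

\section{Degrees of images}
\label{images}

For a positive integer $m$, we write
$[m]\ux=\ux^m=(x_1^m,\dots,x_n^m)$. Let $V$ be a variety, let $V_0$ be
one of its geometric components, and let $G_0$ be the stabilizer of $V_0$
in $\bG_m^n$. The identity component of $G_0$ is a subtorus. Being
defined over $\bQ$, it does not depend on the choice of $V_0$, and we
denote it by $A_V$. The next lemma is essentially contained in \cite{AD}.
It combines a degree formula of M.~Hindry \cite{Hi} with an argument of
\cite{Do}.

\begin{lemma}
 \label{images:lemma}
For all primes $p$, with at most $(n+1)\log_2\deg(V)$ exceptions, we have
$\deg([p]V)=p^{\dim V-\dim A_V}\deg(V)$.
\end{lemma}

\begin{proof}
The set $V_0$ is defined by equations of degree at most $\deg(V_0)$, and
so is $G_0=\bigcap_{\uz\in V_0}\uz^{-1}V_0$. By B\'ezout's inequality,
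the index $[G_0:A_V]$ is at most $\deg(V)^n$. It thus has at most
$n\log_2\deg(V)$ prime factors. For any other prime $p$, the map
$V_0\to[p]V_0$ has degree $|G_0\cap\ker[p]|=p^{\dim A_V}$, and the
projection formula gives $\deg([p]V_0)=p^{\dim V-\dim A_V}\deg(V_0)$.

It remains to count the primes $p$ for which $[p]V_0$ has fewer
conjugates than $V_0$. Let $\Gamma_m$ be the stabilizer of $[m]V_0$ in
$\mathrm{Gal}(\Qbar/\bQ)$. It consists of the automorphisms $\sigma$ such
that $\sigma V_0=\zeta V_0$ for some $\zeta\in\ker[m]$. Let $m$ and $m'$
be coprime. If $\zeta V_0=\zeta'V_0$ with $\zeta\in\ker[m]$ and
$\zeta'\in\ker[m']$, then $\zeta$, being a power of $\zeta/\zeta'$, lies
in $G_0$. Hence $\Gamma_m\cap\Gamma_{m'}=\Gamma_1$, while both groups are
contained in $\Gamma_{mm'}$. If $p_1,\dots,p_k$ are distinct primes with
$\Gamma_{p_i}\neq\Gamma_1$, it follows that
\[
 \Gamma_1\subsetneq\Gamma_{p_1}\subsetneq\Gamma_{p_1p_2}
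 \subsetneq\dots\subsetneq\Gamma_{p_1\cdots p_k}.
\]
As $\Gamma_1$ has index at most $\deg(V)$, we get $2^k\le\deg(V)$.
\end{proof}

\section{The main Proposition and its consequences}
\label{mainprop}

The following statement will be proved in \S\ref{proof}. We first explain
why it implies the results of \S\ref{results}.

\begin{proposition}
 \label{mainprop:prop}
There is an absolute constant $L_0$ with the following property. Let
$\ua\in(\Qbar^\times)^n$ have multiplicatively independent coordinates,
let $L\ge\max\{L_0,n\}$ be an integer, and put
\[
 B=L^{8n},\quad k=\lfloor\log_2n\rfloor+1
 \et X=B^{21(k+1)}\omega(\ua).
\]
If $X\le e^L$, then $h(\ua)>1/X$.
\end{proposition}

\subsection{Proof of Theorem \ref{results:thm2}}
Take $L=L_1\lceil2n\log3\omega\rceil^4$, where $L_1\ge\max\{L_0,2\}$ is an
integer independent of $\ua$ and $n$. Since $n(k+1)\le2n^2\le2\sqrt L$,
we have
\[
 \log X\le\log\omega+336\sqrt L\log L\le L
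\]
if $L_1$ is large enough. Proposition \ref{mainprop:prop} then gives
$h(\ua)>\omega^{-1}L^{-168n(k+1)}$. This is the required estimate, as
$k+1\ll\log2n$ and $\log L\ll\log(2n\log3\omega)$.

\subsection{Proof of Corollary \ref{results:cor}}
As in \cite{AD}, we equalize the heights by extracting roots. Let $\Pi$
be the product of the numbers $h(\alpha_i)$, and let $\eta$ be their
minimum. We may assume that $\Pi\le1$. By \cite{Do}, we have
$\eta\gg d^{-2}$. Put $q_i=\lceil h(\alpha_i)/\eta\rceil$ and
$q=q_1\cdots q_n$, so that $q\le(2/\eta)^n\Pi$. Choose a point $\ub$ with
$\beta_i^{q_i}=\alpha_i$ for each $i$. Its coordinates are
multiplicatively independent, and
\[
 h(\ub)\le n\eta,\qquad \omega(\ub)\le n(dq)^{1/n}\ll nd^3
\]
by \eqref{results:omega}. Theorem \ref{results:thm2} thus gives
\[
 n^2\eta(dq)^{1/n}\ge(2n\log3d)^{-cn\log2n}
\]
with an absolute constant $c$. The conclusion follows on raising this to
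the $n$-th power and using $\eta^nq\le2^n\Pi$.

\subsection{Proof of Theorem \ref{results:thm1}}
We follow the reduction of Amoroso and Masser \cite{AM}. By Northcott's
theorem, we may assume that $d$ is large. Put $K=\bQ(\alpha)$ and
\[
 n=\big\lceil\sqrt{\log d}\,/\log\log d\big\rceil .
\]
Let $r$ be the rank of the subgroup $\Gamma$ of $K^\times$ generated by
the conjugates of $\alpha$.

Suppose first that $r\ge n$. Then $n$ multiplicatively independent
conjugates of $\alpha$ form a point $\ua\in K^n$ with
$h(\ua)\le nh(\alpha)$ and $\omega(\ua)\le nd^{1/n}$. Since
$2n\log(3nd^{1/n})\ll\log d$, Theorem \ref{results:thm2} gives
\[
 -\log h(\alpha)\le\frac{\log d}{n}+O\big(n\log(2n)\log\log d\big)
 \ll\sqrt{\log d}\,\log\log d .
\]

Suppose now that $r<n$. Let $w$ be the number of roots of unity in $K$,
and let $K_0$ be the field which they generate. The group $\Gamma^w$ of
$w$-th powers of elements of $\Gamma$ is free of rank $r$. It generates a
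Galois extension $K_1$ of $\bQ$ whose Galois group embeds in
$\mathrm{GL}_r(\bZ)$. By a theorem of Minkowski, the order of a finite
subgroup of $\mathrm{GL}_r(\bZ)$ divides $(2r)!$. Since
$\alpha^w\in K_1$, we deduce that $d\le(2n)!\,w$. If $w$ has $\ell$
distinct prime factors, then $w/\varphi(w)\le\ell+1$ and
$2^{\ell-1}\le\varphi(w)\le d$. Thus
\[
 [K_0(\alpha):K_0]=d/\varphi(w)\le(2n)!\,(2+\log_2d).
\]
Amoroso and U.~Zannier \cite{AZ} proved that, if a non-zero algebraic
number is not a root of unity and has degree $\delta$ over an abelian
extension of $\bQ$, then its height is
$\gg\delta^{-1}(\log\log5\delta/\log2\delta)^{13}\gg\delta^{-2}$.
Therefore $-\log h(\alpha)\le O(n\log2n+\log\log d)$, which is stronger
than required.

\section{Two congruences}
\label{cong}

Part (i) of the next lemma is the extension of Dobrowolski's congruence
given in \cite{AD}. Part (ii) is the converse form mentioned in the
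introduction.

\begin{lemma}
 \label{cong:lemma}
Let $K$ be a number field, let $v$ be a place of $K$ above a prime $p$,
and let $\ua\in(K^\times)^n$. Let $T$ be a positive integer, and let
$F\in\bZ[\ux]$ have degree at most $D$.
\begin{itemize}
\item[(i)] If $F$ vanishes to order at least $T$ at $\ua$, then
$|F(\ua^p)|_v\le p^{-T}\|\ua\|_v^{pD}$.
\item[(ii)] If $F$ vanishes to order at least $T$ at $\ua^p$, then
$|F(\ua)|_v\le p^{-T/p}\|\ua\|_v^D$.
\end{itemize}
\end{lemma}

\begin{proof}
We homogenize $F$ and divide $(1,\ua)$ by a coordinate of largest
absolute value. At the cost of one more variable, this reduces the proof
to the case where the coordinates of $\ua$ lie in the ring of integers of
$K_v$. This ring has the form $\bZ_p[\gamma]$. Let $f\in\bZ_p[z]$ be the
minimal polynomial of $\gamma$. Put $\ub=\ua$ in case (i) and $\ub=\ua^p$
in case (ii), and write $\beta_i=b_i(\gamma)$ with $b_i\in\bZ_p[z]$. In
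terms of the polynomials $y_i=x_i-b_i(z)$, we have an identity
\[
 F(\ux)=\sum_\tau F_\tau(z)\uy^\tau,\qquad F_\tau\in\bZ_p[z].
\]
By hypothesis, the right hand side vanishes to order at least $T$ at
$z=\gamma$, $\uy=0$. So, $f^{T-|\tau|}$ divides $F_\tau$ in $\bZ_p[z]$
whenever $|\tau|<T$. Thus $F$ belongs to the $T$-th power of the ideal
$I=(f,y_1,\dots,y_n)$ of $\bZ_p[z,\ux]$.

Each $g\in I$ vanishes at $(\gamma,\ub)$ and satisfies
$g(z^p,\ux^p)\equiv g(z,\ux)^p$ modulo $p$. In case (i), this gives
$|g(\gamma^p,\ua^p)|_v\le p^{-1}$. In case (ii), it gives
$|g(\gamma',\ua)|_v\le p^{-1/p}$, where $\gamma'$ is a $p$-th root of
$\gamma$ in an algebraic closure of $K_v$. We conclude by evaluating
$F\in I^T$ at $(\gamma^p,\ua^p)$ and at $(\gamma',\ua)$ respectively.
\end{proof}

\section{Comparison of ranks}
\label{ranks}

In the rest of the paper, $\ua$, $L$, $B$, $k$ and $X$ are as in
Proposition \ref{mainprop:prop}, and we assume that
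\begin{equation}
 \label{ranks:hyp}
 X\le e^L \et h(\ua)\le1/X .
\end{equation}
We will reach a contradiction if $L_0$ is large enough, and we use this
last assumption without further mention. Put $T=L^3$. For $1\le D\le X$,
a non-empty subset $S$ of $S_D$ satisfies
\begin{equation}
 \label{ranks:size}
 \log|S|\le n\log(D+1)\le L^2+L.
\end{equation}

\begin{lemma}
 \label{ranks:lemma1}
Let $D\ge1$, let $S\subseteq S_D$, and let $\cP$ be a non-empty set of
primes $p$ with $pD\le X$. Then
\[
 \rho\big(\{\ua^p\,;\,p\in\cP\},S\big)\le B\rho(\ua,S).
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is not empty. Identify $\bQ^S$ with the space of
polynomials with exponents in $S$, and let $W$ be the subspace of those
which vanish to order at least $T$ at $\ua$. Using the derivations
$x_i\partial/\partial x_i$, we see that $W$ consists of the rational
vectors orthogonal to all vectors
\[
 (\um^\tau\ua^\um)_{\um\in S}\qquad(\tau\in S_{T-1}).
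\]
Each of these imposes at most $\rho(\ua,S)$ linear conditions over $\bQ$.
So, the codimension $\kappa$ of $W$ is at most $T^n\rho(\ua,S)$.

Consider logarithmic heights of vectors and subspaces defined with the
Euclidean norm at the Archimedean places, as in \cite[\S2.8]{BG}. The
non-zero vectors in the above list have height at most
\[
 T\log D+Dh(\ua)+\tfrac12\log|S|\le2L^4-1,
\]
and their conjugates span the orthogonal complement of $W\otimes\Qbar$.
By duality and Hadamard's inequality, $W$ has height at most
$\kappa(2L^4-1)$. The theorem of Bombieri and Vaaler \cite{BV} states
that $W$ has a basis of integer vectors $F_i$ for which
$\sum_i\log\|F_i\|$ is at most the height of $W$, where $\|\ \|$ denotes
the maximum norm. The terms of this sum are non-negative, so at most
$\kappa(2L^4-1)$ of them exceed $1$.

Let $F$ be a member of the basis with $\log\|F\|\le1$, and let $p\in\cP$.
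If $F(\ua^p)\neq0$, then Lemma \ref{cong:lemma} (i) and the product
formula give
\[
 T\log p\le1+\log|S|+pDh(\ua)\le L^2+L+2,
\]
which is false. So, the polynomials of $\bQ^S$ which vanish at $\ua^p$
for all $p\in\cP$ form a subspace of codimension at most
$2L^4\kappa\le2L^{3n+4}\rho(\ua,S)\le B\rho(\ua,S)$.
\end{proof}

\begin{lemma}
 \label{ranks:lemma2}
Let $1\le D\le X$, let $S\subseteq S_D$, and let $\cP$ be any finite set
of primes. Then
\[
 \sum_{p\in\cP}\frac{\log p}{p}\big(\rho(\ua,S)-T^n\rho(\ua^p,S)\big)
 \le\frac2L\,\rho(\ua,S).
\]
\end{lemma}

\begin{proof}
Again we may assume that $S$ is not empty. Put $b=\rho(\ua,S)$, and
choose a subset $S'$ of $S$ with $b$ elements such that the numbers
$\ua^\um$ with $\um\in S'$ are linearly independent over $\bQ$. There are
conjugates $\ua_1,\dots,\ua_b$ of $\ua$ such that
\[
 \Delta=\det(\ua_i^\um)_{1\le i\le b,\ \um\in S'}\neq0.
\]
Fix $p\in\cP$. The elements of $\bZ^{S'}$ which, as polynomials, vanish
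to order at least $T$ at $\ua^p$ form a primitive sublattice. As in the
preceding proof, its rank $b_p$ is at least $b-T^n\rho(\ua^p,S)$. Extend
a basis of this sublattice to a basis $F_1,\dots,F_b$ of $\bZ^{S'}$. Then
$\Delta=\pm\det(F_j(\ua_i))$, and $F_1,\dots,F_{b_p}$ vanish to order at
least $T$ at each $\ua_i^p$. By Lemma \ref{cong:lemma} (ii), we get
\[
 |\Delta|_v\le p^{-Tb_p/p}\prod_{i=1}^b\|\ua_i\|_v^D
\]
for each place $v$ of $\bQ(\ua_1,\dots,\ua_b)$ above $p$. At the other
places, the same estimate holds with the power of $p$ replaced by $1$ in
the ultrametric case and by $b!$ in the Archimedean case. The product
formula, together with \eqref{ranks:hyp} and \eqref{ranks:size}, gives
\[
 T\sum_{p\in\cP}b_p\frac{\log p}{p}\le b\big(\log b+Dh(\ua)\big)\le2L^2b,
\]
and the lemma follows.
\end{proof}

We will use these estimates in the following form.

\begin{proposition}
 \label{ranks:prop}
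Let $A$ be a subtorus of $\bG_m^n$, let $Y=Y(\ua,A)$, and let
$1\le D\le X$.
\begin{itemize}
\item[(i)] For each prime $p\le X/D$, we have $H_{[p]Y}(D)\le BH_Y(D)$.
\item[(ii)] For each real $P\ge L_0$, there are at least $\sqrt P$ primes
$p$ with $P<p\le2P$ and $H_{[p]Y}(D)\ge B^{-1}H_Y(D)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $[p]Y=Y(\ua^p,A)$, part (i) follows from \eqref{results:classes}
and Lemma \ref{ranks:lemma1}. Let $\cP$ be the set of primes in $(P,2P]$
for which the inequality in (ii) fails. For these, we have
$T^nH_{[p]Y}(D)\le H_Y(D)/2$. Applying Lemma \ref{ranks:lemma2} to each
set $S_D\cap C$ in \eqref{results:classes} and adding, we obtain
$\sum_{p\in\cP}(\log p)/p\le4/L$. By the prime number theorem, the sum of
$(\log p)/p$ over all primes in $(P,2P]$ tends to $\log2$ as
$P\to\infty$. So, the primes outside $\cP$ contribute at least $1/2$ to
this sum, and their number is at least $P/(2\log P)\ge\sqrt P$.
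\end{proof}

\section{Proof of the main Proposition \ref{mainprop:prop}}
\label{proof}

We keep the assumptions of \S\ref{ranks}. By Lemma \ref{hilbert:lemma2},
for any variety $Y$, any real $D$ with $1\le D\le X$ and any $D$-envelope
$V$ of $Y$, we have
\begin{equation}
 \label{proof:comp}
 B^{-1}H_Y(D)\le\deg(V)D^{\dim V}\le\Omega_Y(D)\le BH_Y(D).
\end{equation}
Given a subtorus $A$ and real numbers $D\ge1$ and $\lambda\ge0$, we say
that the triple $(A,D,\lambda)$ is {\em admissible} if
\[
 s_{Y(\ua,A)}(D)\le\min\{n-1,\ \dim A+\lambda\}.
\]

\begin{lemma}
 \label{proof:lemma1}
Let $(A,D,\lambda)$ be an admissible triple with $1\le\lambda\le n$ and
$B^{21}D\le X$. Then there is a subtorus $A'$ such that
$(A',B^{21}D,\lambda/2)$ is admissible.
\end{lemma}

\begin{proof}
Put $Y=Y(\ua,A)$ and $a=\dim A$. The sets $Z_Y(t)$ decrease as $t$
increases, and they depend only on the integer part of $t$. So, for each
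value $j$ taken by $s_Y$ on the interval $[D,B^{21}D]$, there is a single
variety $V_j$ which is a $t$-envelope of $Y$ for all $t$ in this interval
with $s_Y(t)=j$. There are at most $n$ such values $j$, and
$\deg(V_j)\le X^n\le e^{L^2}$ by \eqref{proof:comp}. Altogether, at most
$3L^4$ primes are exceptional for one of these varieties in the sense of
Lemma \ref{images:lemma}.

Put $P=B^{6/\lambda}$. Since $P\ge L^{48}$, Proposition \ref{ranks:prop}
(ii) provides a prime $p\in(P,2P]$ which is not exceptional and satisfies
$H_{[p]Y}(D)\ge B^{-1}H_Y(D)$. We have
\[
 p\le p^\lambda\le2^nB^6\le B^7 .
\]
Put $D'=B^{14}D$, so that $pD'\le B^{21}D\le X$. Using \eqref{proof:comp}
for $Y$ and for $[p]Y$, we deduce from the choice of $p$ and from
Proposition \ref{ranks:prop} (i) that
\begin{equation}
 \label{proof:pins}
 \Omega_{[p]Y}(D)\ge B^{-3}\Omega_Y(D)
 \et
 \Omega_{[p]Y}(D')\le B^3\Omega_Y(D').
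\end{equation}

If $F(\ux)$ vanishes on $[p]Y$, then $F(\ux^p)$ vanishes on $Y$. Hence,
for any $t\ge1$ and any $pt$-envelope $V$ of $Y$, we have
\begin{equation}
 \label{proof:incl}
 [p]Y\subseteq[p]V\subseteq Z_{[p]Y}(t),
\end{equation}
and so $s_{[p]Y}(t)\ge s_Y(pt)$. We claim that equality holds for some
$t\in[D,D']$. Otherwise, $s_{[p]Y}(t)\ge s_Y(pt)+1$ on this interval.
Since $a\le s_Y(t)\le a+\lambda$ for all $t\ge D$, we then find
\[
 \frac{\Omega_{[p]Y}(D')}{\Omega_{[p]Y}(D)}
 \ge\frac{D'}{D}\cdot\frac{\Omega_Y(pD')}{\Omega_Y(pD)}
 \ge B^{14}\frac{p^a\,\Omega_Y(D')}{p^{a+\lambda}\,\Omega_Y(D)}
 \ge B^7\,\frac{\Omega_Y(D')}{\Omega_Y(D)},
\]
against \eqref{proof:pins}.

Fix such a number $t$, and put $s=s_Y(pt)$, $V=V_s$ and $A'=A_V$. By
\eqref{proof:incl}, the variety $[p]V$ is a $t$-envelope of $[p]Y$.
Applying successively \eqref{proof:comp}, Proposition \ref{ranks:prop}
(i) and Lemma \ref{hilbert:lemma1}, we get
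\[
 \deg([p]V)t^s\le BH_{[p]Y}(t)\le B^2H_Y(t)\le B^2H_V(t)
 \le B^3\deg(V)t^s .
\]
Since $p$ is not exceptional for $V$, this means that
$p^{s-\dim A'}\le B^3=P^{\lambda/2}$. Thus
\begin{equation}
 \label{proof:half}
 s\le\dim A'+\lambda/2 .
\end{equation}

Finally, put $Y'=Y(\ua,A')$. The set $Z_Y(pt)$ is stable under $A$, and
so are its geometric components because $A$ is connected. Therefore
$A\subseteq A'$, and
\[
 Y\subseteq Y'\subseteq V\subseteq Z_Y(pt).
\]
It follows that $Z_{Y'}(pt)=Z_Y(pt)$ and that
$s_{Y'}(B^{21}D)\le s_{Y'}(pt)\le s$. As $s\le s_Y(D)\le n-1$, the lemma
follows from \eqref{proof:half}.
\end{proof}

For the last step, we need a consequence of the linear analogue of
Kneser's theorem, due to X.-D.~Hou, K.~H.~Leung and Q.~Xiang \cite{HLX}.
For non-zero $\bQ$-subspaces $U$ and $U'$ of a number field $K$, denote
by $UU'$ the span of all products $uu'$ with $u\in U$ and $u'\in U'$.
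Their theorem states that
\[
 \dim(UU')\ge\dim U+\dim U'-\dim K',
\]
where $K'$ is the stabilizer of $UU'$, that is the field of all $x\in K$
with $xUU'\subseteq UU'$, and where all dimensions are taken over $\bQ$.

\begin{lemma}
 \label{proof:lemma2}
Let $U$ be a $\bQ$-subspace of a number field $K$ which contains $1$ and
generates $K$ as a field. Then $U^j=K$ for each integer
$j\ge2[K:\bQ]/\dim U$.
\end{lemma}

\begin{proof}
Let $K'$ be the stabilizer of $U^j$, and put $W=UK'$. Then $W^j=U^j$, and
$K'$ is the stabilizer of $W^i$ for $i=1,\dots,j$. If $W=K'$, then
$K'=K$ and we are done. Otherwise $\dim W\ge2\dim K'$, and repeated use
of the above theorem gives
\[
 \dim U^j\ge j\dim W-(j-1)\dim K'\ge(j/2)\dim W\ge[K:\bQ]. \qedhere
\]
\end{proof}

We can now complete the proof of Proposition \ref{mainprop:prop}. By
definition of the obstruction index, the triple $(\{1\},\omega(\ua),n)$
is admissible. We apply Lemma \ref{proof:lemma1} $k$ times. This gives an
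admissible triple $(A,D,2^{-k}n)$, where
\[
 D=B^{21k}\omega(\ua)=B^{-21}X .
\]
Put $Y=Y(\ua,A)$ and $a=\dim A$. Since $2^{-k}n<1$, we have
$s_Y(D)=a\le n-1$. In particular, $Y$ is a $D$-envelope of itself.

Let $K$ be the field generated by the numbers $\ua^\um$ with
$\um\in\Lambda_A$, and let $\delta=[K:\bQ]$. The coset $\ua A$ has exactly
$\delta$ conjugates, so $\deg(Y)=\delta\deg(A)$. By Proposition
\ref{ranks:prop} (ii) with $P=B^{10}$ and by \eqref{proof:comp}, there is
a set $\cP$ of $B^5$ primes $p\le2B^{10}$ for which
\begin{equation}
 \label{proof:lower}
 H_{[p]Y}(D)\ge B^{-1}H_Y(D)\ge B^{-2}\delta\deg(A)D^a .
\end{equation}

Let $M$ be the set of elements of $\Lambda_A$ which are differences of
two elements of $S_D$. It contains $0$. It also contains a non-zero
element $\um_0$, because some non-zero polynomial of degree at most $D$
vanishes on $Y$, and such a polynomial must have two exponents in the
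same class modulo $\Lambda_A$. For $p\in\cP$, let $U_p$ be the span over
$\bQ$ of the numbers $\ua^{p\um}$ with $\um\in M$, and let
$K_p\subseteq K$ be the field generated by $U_p$. The number of classes
modulo $\Lambda_A$ which meet $S_D$ is $H_A(D)\le\deg(A)(2D)^a$. In the
formula \eqref{results:classes} for $H_{[p]Y}(D)$, each of them
contributes at most $\dim U_p$. So, \eqref{proof:lower} gives
\begin{equation}
 \label{proof:Up}
 \dim U_p\ge B^{-3}\delta\qquad(p\in\cP).
\end{equation}
Put $j=2B^3$. By Lemma \ref{proof:lemma2}, we have $U_p^j=K_p$ for each
$p\in\cP$.

For $i\ge1$, let $M_i$ be the set of sums of $i$ elements of $M$, and let
$E_i$ be the space of Laurent polynomials with rational coefficients and
exponents in $M_i$. We claim that, for distinct $p,q\in\cP$, there exists
$f_{p,q}\in E_{2j}$ with
\[
 f_{p,q}(\ua^q)=0 \et f_{p,q}(\ua^p)\neq0 .
\]
Indeed, suppose the contrary. Then the rule $f(\ua^q)\mapsto f(\ua^p)$,
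for $f\in E_{2j}$, defines a $\bQ$-linear map from $K_q$ to $K_p$. It
sends $1$ to $1$, and it is multiplicative because each element of $K_q$
has the form $f(\ua^q)$ with $f\in E_j$. It is therefore a field
embedding, and it sends $\ua^{q\um_0}$ to $\ua^{p\um_0}$. Hence
$qh(\ua^{\um_0})=ph(\ua^{\um_0})$, and $\ua^{\um_0}$ is a root of unity
by Kronecker's theorem. This is impossible, since the coordinates of
$\ua$ are multiplicatively independent.

For $p\in\cP$, let $g_p$ be the product of the $f_{p,q}$ with
$q\in\cP\setminus\{p\}$. Among the points $\ua^q$ with $q\in\cP$, it is
non-zero exactly at $\ua^p$. Moreover, the elements of $g_pE_1$ have
their exponents in the set $S=M_{4B^8}$. By \eqref{proof:Up}, it follows
that
\[
 \rho\big(\{\ua^p\,;\,p\in\cP\},S\big)\ge\sum_{p\in\cP}\dim U_p
 \ge B^2\delta .
\]
On the other hand, $\rho(\ua,S)\le\delta$ because $S\subseteq\Lambda_A$.
The translate of $S$ by $4B^8D(1,\dots,1)$ is contained in $S_{D'}$ with
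$D'=B^9D$, and we have $pD'\le2B^{19}D\le X$ for each $p\in\cP$. So,
Lemma \ref{ranks:lemma1} bounds the same rank from above by $B\delta$.
This contradiction shows that \eqref{ranks:hyp} cannot hold, and
Proposition \ref{mainprop:prop} is proved.

\end{document}
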